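\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\RP{{\mathbb R}P}
\def\Int{\operatorname{Int}}
\def\Fr{\operatorname{Fr}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\p{\partial}

\begin{document}
\title[Smooth structures of globally hyperbolic space-times]
{Smooth structures of globally hyperbolic space-times with finitely generated fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{globally hyperbolic space-time, Cauchy surface, exotic smooth structure, open $3$-manifold, characteristic submanifold}

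\begin{abstract}
Chernov and Nemirovski raised the problem of whether two homeomorphic $(3+1)$-dimensional globally hyperbolic space-times are always diffeomorphic. They showed that this is so for contractible space-times and for those with a closed orientable Cauchy surface. We prove it for all orientable space-times with finitely generated fundamental group, with no assumption on the ends of the Cauchy surface. We also prove it for all space-times with a closed non-orientable Cauchy surface.

Along the way we obtain a normal form for the smooth manifold $M\times\R$, where $M$ is an open orientable $3$-manifold with finitely generated $\pi_1(M)$. In particular, if $M$ has finite homotopy type, then $M\times \R$ is diffeomorphic to the interior of a compact manifold.
\end{abstract}

\maketitle

\section{Preliminaries}\label{prelim}

All manifolds are Hausdorff and second countable. A PL manifold of dimension at most $4$ has a compatible smooth structure that is unique up to diffeomorphism~\cite{Munkres,Cerf}. So we move freely between the smooth and the PL categories, and we write $\cong$ for an isomorphism in either of them. The word ``homeomorphic'' is reserved for the topological category. For regular neighborhoods and general position see~\cite{RS}. We put $I=[-1,1]$. The main results that we quote from the literature are stated in Appendix~\ref{review}.

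\begin{defin}
A {\em space-time} is a connected time-oriented Lorentz manifold without boundary. It is {\em globally hyperbolic} if it contains a {\em Cauchy surface}, i.e.\ a subset that is met exactly once by each inextendible causal curve.
\end{defin}

\begin{thm}[Bernal and S\'anchez~\cite{BS}]\label{splitting}
A globally hyperbolic space-time has a smooth spacelike Cauchy surface $M$, and it is diffeomorphic to $M\times\R$.
\end{thm}

Conversely, if $g$ is a complete Riemannian metric on a connected manifold $M$, then $(M\times\R,g-dt^2)$ is globally hyperbolic. From now on space-times have dimension $4$, and Cauchy surfaces are smooth and spacelike.

\begin{defin}\label{basic}
(a) A closed two-sided surface in a $3$-manifold is {\em incompressible} if each of its components is $\pi_1$-injective. In particular all spheres are incompressible. A {\em shell} is a copy of $S^2\times I$.

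(b) For a compact $3$-manifold $K$, we put $\wh K$ to be the result of capping off all its boundary spheres by balls. For a closed connected $3$-manifold $P$, we put $P^\circ$ to be $P$ with an open ball removed.

(c) A compact $3$-manifold $K$ is {\em built on} a compact $3$-dimensional submanifold $L$ if it is obtained from $L$ by successively adding collars, $0$-handles and $1$-handles. Up to a collar, this says that $K$ is a regular neighborhood of the union of $L$ and a finite graph.

(d) A {\em Haken piece} is a compact connected orientable irreducible $3$-manifold $Q$, other than a ball, with nonempty incompressible boundary. Its double $DQ=\p(Q\times I)$ is a closed Haken manifold. The projection $DQ\to Q$ induces the {\em folding homomorphism} $r:\pi_1(DQ)\to\pi_1(Q)$. It is not injective, since the two groups have cohomological dimensions $3$ and $2$.
\end{defin}

\begin{defin}[blocks and the manifolds $W(a)$]\label{blocks}
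A {\em block} is one of the $4$-manifolds
$$
S^1\times D^3,\qquad P^\circ\times I,\qquad Q\times I,
$$
where $P\neq S^3$ is closed, orientable and irreducible, and $Q$ is a Haken piece. Each block has connected boundary and an orientation reversing diffeomorphism. So the boundary connected sum $\natural$ of finitely many blocks does not depend on any choices. We call it a {\em sum of blocks}. The empty sum is $D^4$.

Let $W$ be a compact orientable $4$-manifold with connected boundary and let $a\in\{0,1,\dots,\infty\}$. Put $W_0=W$. Let $W_{n+1}$ be obtained by adding an exterior collar to $W_n\natural(S^2\times D^2)$ if $n<a$, and to $W_n$ if $n\geq a$. We put $W(a)=\bigcup_n W_n$.
\end{defin}

\begin{defin}[main factors]\label{mainfactor}
By Grushko's theorem a finitely generated group is a free product $A_1*\dots*A_k*F$, where $F$ is free and the $A_i$ are nontrivial, freely indecomposable and not infinite cyclic. We call the conjugates of the $A_i$ the {\em main factors}. They and the rank of $F$ do not depend on the decomposition. By Kurosh's theorem every nontrivial freely indecomposable subgroup that is not infinite cyclic lies in exactly one main factor.

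A homomorphism {\em matches main factors} if it maps every main factor isomorphically onto a main factor and induces a bijection of their conjugacy classes.
\end{defin}

\section{Introduction and Results}\label{introd}

A topological $4$-manifold may have many smooth structures; $\R^4$ has uncountably many. Chernov and Nemirovski~\cite{CN} observed that global hyperbolicity often singles out one of them, and they called this the cosmic censorship of smooth structures. They treated two cases.

\medskip
{\bf 1. Contractible space-times.} A contractible globally hyperbolic space-time is diffeomorphic to the standard $\R^4$, see~\cite[Theorem A]{CN}. This rests on the Poincar\'e conjecture and on a theorem of McMillan~\cite{McMillan}, first used in Lorentz geometry by Newman and Clarke~\cite{NC}.

\medskip
{\bf 2. Closed orientable Cauchy surfaces.} If $M$ is a closed orientable $3$-manifold and $N\times\R$ is homeomorphic to $M\times\R$, then $N\cong M$, see~\cite[Theorem B and its proof]{CN}. This rests on geometrization and on the work of Turaev~\cite{Turaev}.

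\medskip
They left open whether any topological $4$-manifold has two non-diffeomorphic smooth structures that both carry globally hyperbolic metrics, and they noted that the cases to be decided are those of noncompact and of non-orientable Cauchy surfaces. In higher dimensions such manifolds exist, for instance $S^7\times\R$. For closed Cauchy surfaces of higher dimension see Torres~\cite{Torres} and Hausmann and Jahren~\cite{HJ}.

Combining Theorems~\ref{splitting},~\ref{orientable} and~\ref{nonorientable} we get our main result.

\begin{thm}\label{main}
Let $X$ and $X'$ be homeomorphic $4$-dimensional globally hyperbolic space-times. Then $X$ and $X'$ are diffeomorphic in each of the following cases:
\begin{enumerate}
\item $X$ is orientable and $\pi_1(X)$ is finitely generated;
\item $X$ has a closed Cauchy surface, orientable or not. In this case the Cauchy surfaces of $X$ and $X'$ are diffeomorphic as well.
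\end{enumerate}
\end{thm}

Statement (1) contains both of the cases above, and statement (2) settles the problem for closed Cauchy surfaces. {\em We do not solve the problem in full.} It remains open for infinitely generated fundamental groups, and for Cauchy surfaces that are at once noncompact and non-orientable.

\medskip
{\bf The noncompact case.} Here the space-time does not determine its Cauchy surface, so the diffeomorphism has to be constructed in dimension $4$. The first difficulty is that the ends of the Cauchy surface may be wild, and there may be uncountably many of them.

\begin{thm}[see Theorem~\ref{normalform}]
Let $M$ be a connected noncompact orientable $3$-manifold without boundary and with finitely generated $\pi_1(M)$. Then $M\times\R\cong W(a)$ for a sum of blocks $W$ and some $a\leq\infty$. If $H_2(M;\Q)$ is finite dimensional, then $M\times\R$ is diffeomorphic to the interior of a compact manifold.
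\end{thm}

For contractible $M$ this is McMillan's theorem. For $\dim M\geq5$, Guilbault~\cite{Guilbault} proved that $M\times\R$ is the interior of a compact manifold exactly when $M$ has finite homotopy type. The idea of compressing the boundary of a large compact submanifold at the cost of $1$-handles comes from McMillan~\cite{McMillan} and from Brin and Thickstun~\cite{BT}. The engulfing of these handles in $M\times\R$ is McMillan's.

The second difficulty is that homotopy equivalent Haken pieces need not be diffeomorphic. The ways in which they can differ were described by Johannson~\cite{Johannson}, see also Canary and McCullough~\cite{CM}. We show that only one of them survives multiplication by $\R$. It is the change of the Seifert invariants of exceptional fibers next to the boundary, which we record as the {\em types of tubes} in Definition~\ref{tube}.

\begin{thm}[see Proposition~\ref{matching} and Theorem~\ref{thickening}]\label{pieces}
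For Haken pieces $Q$ and $Q'$ the following statements are equivalent:
\begin{enumerate}
\item $\Int Q\times\R$ and $\Int Q'\times\R$ are homeomorphic;
\item there is an isomorphism $\pi_1(Q)\to\pi_1(Q')$ that preserves types;
\item $Q\times I\cong Q'\times I$.
\end{enumerate}
\end{thm}

The proof of $(2)\Rightarrow(3)$ extends two classical observations. One is J.~H.~C.~Whitehead's example of different surfaces with the same thickening, see~\cite[Section 8]{HJ}. The other is that a reflection becomes a rotation after one adds a dimension, as in the work of Roseman~\cite{Roseman} and Gordon~\cite{Gordon} on spun knots. Section~\ref{examples} contains examples, one of which shows that ``homeomorphic'' cannot be replaced by ``homotopy equivalent'' in Theorem~\ref{pieces}.

\section{Compact $3$-manifolds and blocks}\label{compact}

\begin{lem}\label{exit}
Let $K$ be a compact connected orientable $3$-manifold whose boundary components are divided into two sets $\p_0K$ and $\p_1K\neq\emptyset$. Let finitely many disjoint spheres cut $K$ into pieces $K_i$.
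\begin{enumerate}
\item Assume that each $\wh K_i$ is either $S^3$ or a product $F\times[0,1]$ with $F\times0\subset\p_0K$ and $F\times1\subset\p_1K$. Then $K$ is built on a disjoint union of shells and a collar of $\p_0K$.
\item Assume that $\p_0K=\emptyset$. Then $K$ is built on a disjoint union of shells, of copies of the non-closed $\wh K_i$, and of copies of $(\wh K_i)^\circ$ for the closed $\wh K_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $K_i$ we choose a boundary component, called its exit. If $\wh K_i$ is not closed, the exit is a non-spherical component of $\p_1K$. If $\wh K_i$ is closed and $K_i$ meets $\p_1K$, it is a sphere of $\p_1K$. Otherwise it is a cutting sphere leading to a piece that is closer to $\p_1K$ in the dual graph.

Removing a ball from a manifold with boundary is the same as taking the boundary connected sum with a shell. So $K_i$ is the boundary connected sum, along its exit, of $\wh K_i$ (or of $(\wh K_i)^\circ$, if $\wh K_i$ is closed) and of collars of the boundary spheres of $K_i$ other than the exit.

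Now assemble the pieces in the order of decreasing distance from $\p_1K$. The collar of a sphere that is the exit of an earlier piece is a collar on what has already been built. The two collars of a cutting sphere that is not an exit form a shell. The collar of a sphere of $\p_1K$ that is not an exit is also a shell. The remaining collars, and the products in (1), are collars of components of $\p_0K$. Finally, $(S^3)^\circ$ is a $0$-handle.
\end{proof}

\begin{cor}\label{compactsum}
If $K$ is a compact connected orientable $3$-manifold with $\p K\neq\emptyset$, then $K\times I$ is a boundary connected sum of blocks and of copies of $S^2\times D^2$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{exit}(2) with irreducible $\wh K_i$, see Theorem~\ref{classical}(1). Cutting along compressing disks, we see that each non-closed $\wh K_i$ is built on balls and Haken pieces. Thus $K\times I$ is obtained from disjoint blocks and copies of $S^2\times D^2$ by adding $0$- and $1$-handles. All these manifolds have connected boundary, and $K\times I$ is connected and orientable. So each $1$-handle outside a maximal tree contributes a summand $S^1\times D^3$.
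\end{proof}

\section{Admissible submanifolds}\label{admissible}

{\it In this section and in the next one, $M$ is a connected noncompact orientable $3$-manifold without boundary, and $\pi_1(M)$ is finitely generated.}

\begin{defin}\label{df:admissible}
A nonempty compact $3$-dimensional submanifold $V\subset M$, possibly disconnected, is {\em admissible} if $\p V$ is incompressible in $M$ and every component $E$ of $M\setminus\Int V$ has the following properties:
\begin{description}
\item[a] $E$ is not compact;
\item[b] for a suitable choice of base paths, $\pi_1(E)$ is the free product of the fundamental groups of the components of $\p E$ and of a finitely generated free group.
\end{description}
\end{defin}

\begin{lem}\label{existence}
$M$ contains an admissible submanifold.
\end{lem}

\begin{proof}
By Theorem~\ref{classical}(2) there is a compact connected submanifold $C\subset M$ such that $\pi_1(C)\to\pi_1(M)$ is an isomorphism. Cutting along compressing disks, we find $V\subset\Int C$ such that $C$ is built on $V$ and $\p V$ is incompressible in $V$. The groups of the components of $V$ are free factors of $\pi_1(C)$, so $\p V$ is incompressible in $M$. Each component of $C\setminus\Int V$ is built on a collar of some components of $\p V$. So its group is the free product of the groups of these components and of a finitely generated free group.

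The preimage $\wt C$ of $C$ in the universal cover $\wt M$ is the universal cover of $C$. The lifts of the components of $\p V$ define dual trees for $\wt C$ and for $\wt M$. The natural equivariant map from the first tree to the second is bijective on edges. Hence it is an isomorphism, and the vertex stabilizers of the two trees coincide. This means that, for each component $E$ of $M\setminus\Int V$, the set $C\cap E$ is connected and $\pi_1(C\cap E)\to\pi_1(E)$ is an isomorphism. So {\bf b} holds. To get {\bf a}, add to $V$ all the compact components $E$.
\end{proof}

\begin{defin}
A compact $3$-dimensional submanifold $K\subset M$ {\em carries} a compact set $Z\subset M$ if $Z$ lies in the interior of a regular neighborhood of $K\cup\Delta$, for some finite graph $\Delta$.
\end{defin}

\begin{lem}\label{transitive}
If $K$ carries $Z$ and $L$ carries $K$, then $\theta(L)$ carries $Z$ for some PL automorphism $\theta$ of $M$ that is the identity on $K$.
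\end{lem}

\begin{proof}
Let $Z\subset\Int N$, where $N$ is a regular neighborhood of $K\cup\Delta$. Let $K\subset\Int L^+$, where $L^+$ is built on $L$. A regular neighborhood of $L^+\cup\Delta$ is built on $L$, and its interior contains a thin regular neighborhood $N_0$ of $K\cup\Delta$. By the uniqueness of regular neighborhoods there is $\theta$ that fixes $K\cup\Delta$ and takes $N_0$ to $N$.
\end{proof}

\begin{prop}\label{shells}
Let $V\subset M$ be admissible and let $Z\subset M$ be compact. Then $Z$ is carried by an admissible submanifold $V'$ that is a disjoint union of $V$ and finitely many shells.
\end{prop}

\begin{proof}
Consider the compact submanifolds $K$ that carry $Z$ and contain $V$ in their interior. Put $c(K)$ to be the sum of the squares of the genera of the components of $\p K$, and choose $K$ with the smallest $c(K)$. By Lemma~\ref{transitive},
\begin{equation}\label{minimal}
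c(L)\geq c(K)\quad\text{whenever $L$ carries $K$ and $V\subset\Int L$.}
\end{equation}
Filling in the compact components of $M\setminus\Int K$ does not increase $c$. So, using Lemma~\ref{transitive} again, we assume that there are no such components. Below, $E$ denotes a component of $M\setminus\Int V$.

\medskip
{\bf Claim 1.} {\em The surface $\p K$ is incompressible in $M$.}

Otherwise the loop theorem gives a compressing disk for $\p K\cup\p V$ whose interior misses this surface. Since $\p V$ is incompressible, the boundary of the disk lies on $\p K$, and the disk is disjoint from $V$. Let $L$ be obtained from $K$ by adding or deleting a neighborhood of the disk. Then either $K\subset L$, or $K$ is $L$ with a $1$-handle. In both cases $L$ carries $K$ and $c(L)<c(K)$, contrary to~\eqref{minimal}.

\medskip
{\bf Claim 2.} {\em Let $F$ be a component of $\p E$. At most one non-spherical component of $\p K\cap E$ has its group conjugate in $\pi_1(E)$ into $\pi_1(F)$.}

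Suppose that $F'$ and $F''$ are two such components. Take a compact connected submanifold $B\subset E$ that contains a neighborhood of $K\cap E$ and is so large that both conjugacies hold in $\pi_1(B)$. By Theorem~\ref{classical}(1) we can cut $B$ along spheres into pieces with irreducible cappings, so that each sphere either is a component of $\p K$ or misses $\p K$.

The groups of the pieces are factors in a free product decomposition of $\pi_1(B)$. Hence $F'$ and $F''$ lie in the piece $B_0$ containing $F$, and their groups are conjugate into $\pi_1(F)$ in $\pi_1(B_0)$. Since $\wh B_0$ is aspherical, they are homotopic into $F$ in $\wh B_0$. By Theorem~\ref{classical}(3) they are parallel to $F$ there.

The two product regions are nested, so we may assume that $F'$ lies inside the region between $F$ and $F''$. Let $\Pi$ be the intersection of this region with $B_0$, and put $L=K\cup\Pi$. Then $\p L$ consists of spheres and of components of $\p K$ other than $F'$. So $c(L)<c(K)$, contrary to~\eqref{minimal}.

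\medskip
{\bf Claim 3.} {\em Cut $K\cap E$ along spheres into pieces $K_i$ with irreducible $\wh K_i$. Then each $\wh K_i$ is either $S^3$ or a product $F\times[0,1]$ with $F\times0\subset\p E$ and $F\times1\subset\p K$.}

By Claim 1 the boundary of $\wh K_i$ is incompressible, and $\pi_1(\wh K_i)$ injects into $\pi_1(E)$. This group is freely indecomposable and not infinite cyclic, see Theorem~\ref{classical}(1). So by {\bf b} it is conjugate into $\pi_1(F)$ for a component $F$ of $\p E$.

If $\wh K_i$ is closed, then its group is finite or has cohomological dimension $3$. A subgroup of $\pi_1(F)$ with this property is trivial, so $\wh K_i=S^3$ by the Poincar\'e conjecture.

If $\wh K_i$ is not closed, then its group contains the group of a closed surface of positive genus, and therefore has finite index in $\pi_1(F)$. By Theorem~\ref{classical}(4), $\wh K_i$ is a product. Its two boundary components do not both lie in $\p E$ by {\bf b}, and they do not both lie in $\p K$ by Claim 2. This proves Claim 3.

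\medskip
Since $E$ is connected and noncompact, every component of $K\cap E$ meets $\p K$. By Lemma~\ref{exit}(1), $K$ is built on a disjoint union $V'$ of $V$ and shells. Hence $V'$ carries $Z$.

It remains to check that $V'$ is admissible. Its boundary is incompressible. Adding collars, $0$-handles and $1$-handles cannot fill up a compact complementary component, and $K$ has no such components. So $V'$ satisfies {\bf a}.

Let $E'\subset E$ be a component of $M\setminus\Int V'$. The groups of all such $E'$ are factors in a free product decomposition of $\pi_1(E)$. So $\pi_1(E')$ is finitely generated, and its main factors are the main factors of $\pi_1(E)$ that it contains. These are exactly the conjugates in $\pi_1(E')$ of the groups of the non-spherical components of $\p E'$. Thus $V'$ satisfies {\bf b}.
\end{proof}

\section{A normal form for $M\times\R$}\label{s:normalform}

\begin{defin}[of a model]\label{model}
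Let $V\subset M$ be admissible. Let $\Gamma\subset M\times\R$ be a finite graph that meets $V\times\R$ only in vertices lying on $\p V\times0$. We say that $\Gamma$ is {\em spanning} if, for each component $E$ of $M\setminus\Int V$, the space $(\p E\times0)\cup(\Gamma\cap(E\times\R))$ is connected and its inclusion into $E\times\R$ induces an isomorphism of fundamental groups. A {\em model} of $V$ is a regular neighborhood of $(V\times0)\cup\Gamma$ in $M\times\R$, where $\Gamma$ is spanning.
\end{defin}

By property {\bf b}, there is a spanning graph in $M\times0$.

\begin{lem}\label{uniquemodel}
Let $O\subset M\times\R$ be an open neighborhood of $V\times0$. Assume that for each $E$ the set $O_E=O\cap(E\times\R)$ is connected and $\pi_1(O_E)\to\pi_1(E\times\R)$ is an isomorphism. Then any two models of $V$ contained in $O$ are ambient isotopic in $O$.
\end{lem}

\begin{proof}
The isotopy class of a model in $O$ does not change if we contract an edge of $\Gamma$ with distinct ends that are not both on $\p V\times0$, add a free edge, or slide an end of an edge along the rest of $(\p V\times0)\cup\Gamma$. Let $F_1,\dots,F_n$ be the components of $\p E$. Using these moves, we arrange that in $O_E$ each of the two graphs consists of a common vertex $v$, one arc from $v$ to a fixed point of each $F_i$, and loops at $v$. The two graphs give decompositions
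$$
\pi_1(O_E,v)=A_1*\dots*A_n*\langle x_1\rangle*\dots*\langle x_s\rangle=A'_1*\dots*A'_n*\langle x'_1\rangle*\dots*\langle x'_s\rangle.
$$
Here $A_i$ and $A_i'=g_iA_ig_i^{-1}$ are copies of $\pi_1(F_i)$, and $g_i$ is the loop formed by the two arcs to $F_i$.

Consider the automorphism that conjugates each $A_i$ by $g_i$ and sends each $x_j$ to $x_j'$. It is a product of the elementary automorphisms of Theorem~\ref{FR}. Each of these is realized by relabeling or reversing loops, or by sliding an end of an arc or of a loop. So we may assume that $x_j=x_j'$ and that $g_i$ centralizes $A_i$. If $A_i\neq1$, then $g_i\in A_i$, and we remove $g_i$ by sliding the end of the $i$-th arc around $F_i$. If $A_i=1$, we remove $g_i$ by sliding the other end of this arc along the rest of $(\p E\times0)\cup\Gamma$.

Now the two graphs are homotopic in $O_E$ relative to their vertices. Since $\dim O_E=4$, they are ambient isotopic by general position.
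\end{proof}

\begin{thm}\label{normalform}
There are a sum of blocks $W$ and $a\leq\infty$ such that $M\times\R\cong W(a)$. Moreover, $a$ is finite if $H_2(M;\Q)$ is finite dimensional.
\end{thm}

\begin{proof}
We first prove the following statement. {\em Let $N$ be a model of an admissible submanifold $V$, and let $Z\supset N$ be a compact subset of $M\times\R$. Then there is a model $N'$ of an admissible submanifold such that $Z\subset\Int N'$ and $N'$ is obtained from $N$ by taking the boundary connected sum with finitely many copies of $S^2\times D^2$ and adding a collar.}

By Proposition~\ref{shells}, the projection of $Z$ to $M$ is carried by an admissible $V'$ that is the union of $V$ and $k$ shells. Thus $Z\subset K\times[-t,t]$ for some $t$, where $K$ is a regular neighborhood of the union of $V'$ and a graph $\Delta$. Choose a spanning graph for $V'$ in $M\times0$. Let $C$ be a regular neighborhood in $M$ of the union of $V'$ and this graph. Then $B=C\times[-t-1,t+1]$ is a model of $V'$.

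For every component $E'$ of $M\setminus\Int V'$, the set $C\cap E'$ is connected, contains $\p E'$, and has the same fundamental group as $E'$. Hence $\Delta\times0$ can be homotoped into $\Int B$ by a homotopy that takes place in the sets $E'\times\R$ and is fixed on their boundaries. By general position, it can be moved into $\Int B$ by an ambient isotopy that is fixed on $V'\times\R$. Also $K\times[-t,t]$ can be squeezed, by an isotopy fixed on $V'\times\R$, into any given neighborhood of $(V'\times[-t,t])\cup(\Delta\times0)$. Combining the two isotopies we get a PL automorphism $\eta$ of $M\times\R$, isotopic to the identity relative to $V'\times\R$, such that $\eta(Z)\subset\Int B$. In particular $\eta(N)$ is a model of $V$ contained in $\Int B$.

The manifold $B$ is a regular neighborhood of the union of $V\times0$, the middle spheres of the $k$ shells, and a graph. For each sphere, slide all the ends of edges that lie on it to a single point, and then pull them off the sphere along a new arc. These slides take place in $\Int B\setminus(V\times\R)$. Afterwards every sphere is attached to the rest of the complex by one arc. The spheres are simply connected, so the rest of the complex is the union of $V\times0$ and a spanning graph for $V$. Each sphere has regular neighborhood $S^2\times D^2$. Therefore $B$ is obtained from a model $N''\subset\Int B$ of $V$ by taking the sum with $k$ copies of $S^2\times D^2$ and adding a collar.

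By van Kampen's theorem, $O=\Int B$ satisfies the hypothesis of Lemma~\ref{uniquemodel} for $V$. So $N''$ is ambient isotopic to $\eta(N)$ in $\Int B$. Thus $N'=\eta^{-1}(B)$ has the required properties.

\medskip
Now take $V$ from Lemma~\ref{existence} and a spanning graph for it in $M\times0$. The corresponding model is the product of a compact connected $3$-manifold with $I$. By Corollary~\ref{compactsum} it is the sum of copies of $S^2\times D^2$ and of a sum of blocks $W$. Apply the statement above repeatedly, with compact sets $Z$ that exhaust $M\times\R$. We get $M\times\R\cong W(a)$, where $a$ is the total number of copies of $S^2\times D^2$. The last assertion follows from
\begin{equation}\label{betti}
\dim H_2(W(a);\Q)=\dim H_2(W;\Q)+a.
\end{equation}
\end{proof}

\section{Invariants at infinity}\label{infinity}

\begin{defin}[tubes and their types]\label{tube}
For coprime $p$ and $q$, the {\em fibered solid torus of type $(p,q)$} is
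$$
D^2\times[0,1]/(x,1)\sim(e^{2\pi iq/p}x,0),
$$
fibered by the circles made of the segments $x\times[0,1]$. A {\em tube of type $(p,q)$} in a Haken piece $Q$ is a $\pi_1$-injective copy $T\subset Q$ of this solid torus such that $p\geq3$ and $T\cap\p Q$ is one annulus that is a union of fibers.

An isomorphism $\varphi:\pi_1(Q)\to\pi_1(Q')$ {\em preserves types} if the following holds. Whenever $\varphi$ takes the core of a tube of type $(p,q)$ to the core of a tube of type $(p',q')$, up to conjugation and inversion, we have $p'=p$ and $q'\equiv\pm q\pmod p$.
\end{defin}

\begin{lem}\label{types}
Let $Q,Q'$ be Haken pieces with folding homomorphisms $r,r'$. Let $\alpha:\pi_1(DQ)\to\pi_1(DQ')$ and $\varphi:\pi_1(Q)\to\pi_1(Q')$ be isomorphisms with $r'\alpha=\varphi r$. Then $\varphi$ preserves types.
\end{lem}

\begin{proof}
Let $T\subset Q$ and $T'\subset Q'$ be tubes whose cores $z$ and $z'$ correspond under $\varphi$. The frontier of $T$ is an incompressible annulus. It is not boundary parallel, since $p>1$ and $Q$ is not a solid torus. So its double is an incompressible torus, and the double $DT$ is $\pi_1$-injective in $DQ$. The manifold $DT$ is Seifert fibered over a disk, and its exceptional fibers are the two copies $z_\pm$ of $z$. The group $\pi_1(DT)=\langle z_+,z_-\mid z_+^p=z_-^p\rangle$ contains a non-abelian free group, and its image under $r$ is cyclic. The same holds for $DT'$.

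The group $\Lambda=\alpha(\pi_1(DT))$ acts on the tree dual to the surface $\p Q'\subset DQ'$. We claim that $y=\alpha(z_+)$ fixes a vertex. If it does not, then the central element $y^p\in\Lambda$ has an axis, and $\Lambda$ acts on this axis by translations. The kernel of this action fixes a vertex, so $r'$ is injective on it. Since $r'(\Lambda)$ is cyclic, the kernel is cyclic. Hence $\Lambda$ is solvable, a contradiction.

Thus $y$ is conjugate into one of the two copies of $\pi_1(Q')$. Since $r'$ is the identity on each copy, $y$ is conjugate to $z'_+$, to $z'_-$, or to the inverse of one of them.

By Theorem~\ref{classical}(5), $\alpha$ is induced by a diffeomorphism $\psi$. By Theorem~\ref{JSJ}, each of $\psi(DT)$ and $DT'$ is isotopic, together with its fibration, to a union of fibers of the characteristic submanifold of $DQ'$. So we get two exceptional fibers of this submanifold, of types $(p,q)$ and $(p',q')$, that are freely homotopic up to orientation. They lie in components with hyperbolic base orbifolds.

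It remains to see that these two fibers coincide. Let $U$ be the component containing the first one. Its class has finite order $p>1$ in the orbifold group of the base of $U$. So it is not conjugate into a boundary torus of $U$, and it fixes only one vertex of the tree dual to the characteristic tori. Hence the second fiber also lies in $U$, and the homotopy can be chosen in $U$. Different cone points of a hyperbolic orbifold have non-conjugate stabilizers, so the fibers are equal.
\end{proof}

\begin{prop}\label{matching}
Let $W,W'$ be sums of blocks such that $W(a)$ and $W'(a')$ are homeomorphic. Then there is a bijection between the blocks of $W$ and those of $W'$ under which
\begin{enumerate}
\item $S^1\times D^3$ corresponds to $S^1\times D^3$;
\item $P^\circ\times I$ corresponds to $P'^\circ\times I$ with $P\cong P'$;
\item $Q\times I$ corresponds to $Q'\times I$, and some isomorphism $\pi_1(Q)\to\pi_1(Q')$ preserves types.
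\end{enumerate}
\end{prop}

\begin{proof}
We identify $W(a)$ and $W'(a')$ by a homeomorphism and denote this manifold by $X$. The number of blocks $S^1\times D^3$ is the rank of the free group in the Grushko decomposition of $\pi_1(X)$. This gives (1).

The manifold $\p W$ is the connected sum of copies of $S^1\times S^2$, of $DQ$ for each block $Q\times I$, and of $P\#(-P)$ for each block $P^\circ\times I$. Put $X_n=X\setminus\Int W_n$ and $X'_n=X\setminus\Int W'_n$. The layer $W_{n+1}\setminus\Int W_n$ is either $\p W_n\times[0,1]$ or its boundary connected sum with $S^2\times D^2$. Hence $\pi_1(X_n)=\pi_1(\p W_n)$ is the free product of $\pi_1(\p W)$ and a free group, and for $m\geq n$ the homomorphism $\pi_1(X_m)\to\pi_1(X_n)$ matches main factors. The same holds for the $X_n'$.

Choose $n,m,k$ such that $X'_k\subset X_m\subset X'_n\subset\Int X_0$, and consider
$$
\pi_1(X'_k)\xrightarrow{\ u\ }\pi_1(X_m)\xrightarrow{\ v\ }\pi_1(X'_n)\xrightarrow{\ w\ }\pi_1(X_0).
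$$
Both $vu$ and $wv$ match main factors. So $u$ and $v$ are injective on main factors and map them into main factors. Since every main factor of $\pi_1(X_n')$ is the image of a main factor under $vu$, it is also the isomorphic image of a main factor under $v$. Since $wv$ matches main factors, it follows that $w$ does too.

The homomorphism $w$ commutes with the homomorphisms to $\pi_1(X)$. These are injective on the factors $\pi_1(P)$, and they restrict to the non-injective folding homomorphisms on the factors $\pi_1(DQ)$. So $w$ pairs off the factors $\pi_1(DQ')$ with the factors $\pi_1(DQ)$ by isomorphisms compatible with folding. Lemma~\ref{types} now gives (3).

Similarly $w$ pairs off the factors $\pi_1(P')$ with the factors $\pi_1(P)$, and each block accounts for two factors. So to prove (2) it suffices to show that $P\cong P'$ for paired factors. By Theorem~\ref{classical}(6) we may assume that $P$ and $P'$ are lens spaces. Let $\chi$ be a character of $\pi_1(P)$. Extend it to $\pi_1(X_0)$ so that it is trivial on the other free factors. Then $\chi w$ is trivial on the main factors of $\pi_1(\p W_n')$ that are not conjugate to $\pi_1(P')$.

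The compact topological manifold $\Omega=W'_n\setminus\Int W$ is a cobordism from $\p W$ to $\p W'_n$, and $\chi$ is defined on it. It lies in $W_m\setminus\Int W$. Since $S^2\times D^2$ embeds in a $4$-ball, the latter manifold embeds in $\p W\times\R$, inducing an isomorphism of fundamental groups. In $\p W\times\R$ any two compact cycles can be made disjoint by a translation. So the ordinary and the $\chi$-twisted intersection forms of $\Omega$ vanish. By Theorem~\ref{rho},
$$
\rho(P,\chi)=\rho(\p W,\chi)=\rho(\p W'_n,\chi w)=\rho(P',\chi w).
$$
This holds for all $\chi$, and therefore $P\cong P'$.
\end{proof}

\section{Homotopy equivalences and products with an interval}\label{s:thickening}

\begin{thm}\label{thickening}
Let $Q,Q'$ be Haken pieces. If there is an isomorphism $\varphi:\pi_1(Q)\to\pi_1(Q')$ that preserves types, then $Q\times I\cong Q'\times I$.
\end{thm}

\begin{proof}
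Orient $Q$ and $Q'$. They are aspherical, so $\varphi$ is induced by a homotopy equivalence $f$. We choose $f$ as in Theorem~\ref{johannson}. Let $R$ be the closure of the complement of the characteristic submanifold $\Sigma\subset Q$. On each component of $R$, put $\eps=1$ if $f$ preserves the orientation and $\eps=-1$ otherwise. Then $\Phi(x,t)=(f(x),\eps t)$ is an orientation preserving diffeomorphism $R\times I\to f(R)\times I$.

Let $U$ be a component of $\Sigma$ and let $U'$ be the corresponding component of $\Sigma'$. It suffices to extend $\Phi$ from $\Fr U\times I$ to a diffeomorphism $U\times I\to U'\times I$. Isotopic gluing maps give diffeomorphic manifolds, so we are free to change $\Phi|_{\Fr U\times I}$ by an isotopy.

\medskip
{\bf Case 1.} {\em $U$ is an $I$-bundle over a surface $F$ with $\chi(F)<0$.}

The group $\pi_1(U)$ has no nontrivial cyclic normal subgroup. So $U'$ is an $I$-bundle over a surface $F'$ with $\chi(F')<0$. The map $f$ gives a homotopy equivalence $F\to F'$ that is a diffeomorphism on the boundary. It is homotopic relative to the boundary to a diffeomorphism~\cite[Theorem 13.1]{Hempel}. Since $U$ and $U'$ are orientable, this diffeomorphism lifts to a bundle isomorphism $g:U\to U'$. Choose the sign so that $\Psi(x,t)=(g(x),\pm t)$ preserves the orientation.

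Let $A=S^1\times I$ be a component of $\Fr U$. The map $g^{-1}f|_A$ is isotopic either to the identity or to the reflection of the factor $I$. Hence on $A\times I=S^1\times D^2$ the orientation preserving map $\Psi^{-1}\Phi$ is isotopic either to the identity or to the rotation of $D^2$ by $\pi$. This rotation is itself isotopic to the identity. So $\Psi$ is the required extension.

\medskip
{\bf Case 2.} {\em $U$ is Seifert fibered and $U\cap\p Q=\emptyset$.}

The tori of $\Fr U=\p U$ are linearly dependent in $H_2(U)$. So their images are dependent in $H_2(U')$, and hence they form all of $\p U'$. By Theorem~\ref{classical}(5), $f|_{\p U}$ extends to a diffeomorphism $g:U\to U'$. Then $(x,t)\mapsto(g(x),\pm t)$, with the sign that preserves the orientation, extends $\Phi$.

\medskip
{\bf Case 3.} {\em $U$ is Seifert fibered and $U\cap\p Q\neq\emptyset$.}

The arguments above are symmetric in $U$ and $U'$, so $U'$ is of the same kind. If $\Fr U$ contains an annulus, then $f$ takes its core, which is a regular fiber of $U$, to a curve homotopic to a regular fiber of $U'$. If $\Fr U$ contains no annulus, then $\p U$ and $\p U'$ are incompressible. Suppose in this case that $U$ is an $I$-bundle over the torus or the Klein bottle. Then $U'\cong U$, and $\Fr U$ is either empty or one boundary torus of $T^2\times I$. So $f|_{\Fr U}$ extends to a diffeomorphism, and we finish as in Case 2. For all other $U$ with incompressible boundary, the regular fiber generates the unique maximal cyclic normal subgroup.

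Thus we may assume that $f_*$ takes the fiber subgroup of $\pi_1(U)$ onto that of $\pi_1(U')$. After an isotopy, $f|_{\Fr U}$ takes fibers to fibers. Let $B$ and $B'$ be the base orbifolds. Their groups are free products of a free group and of one finite cyclic group for each cone point, and $f_*$ induces an isomorphism between them. So the exceptional fibers of $U$ and $U'$ correspond bijectively under $f$ up to homotopy, and corresponding fibers have the same order $p$. If $p\geq3$, then such a fiber is the core of a tube, namely the preimage of a neighborhood of an arc from the cone point to the image of $U\cap\p Q$. Since $\varphi$ preserves types, corresponding fibers have types $(p,q)$ and $(p,\pm q)$. For $p=2$ this is automatic.

Call the images in $\p B$ of the components of $\Fr U$ the marked arcs and circles. They do not cover $\p B$. Hence $B$ is obtained by attaching bands, away from the marked set, to the following disjoint {\em parts}: a disk $D_0$, a disk around each cone point, and a collar of each marked arc or circle. So $B\times I$ is obtained from the products of the parts with $I$ by attaching $1$-handles.

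The boundary of each of these products remains connected after we remove the cone points and the product of the marked set with $I$. Therefore we can slide the handles until every part other than $D_0$ is joined to $D_0\times I$ by exactly one handle, and the remaining $\ell$ handles have both feet on $D_0\times I$. The slides take place in the region over which $U\times I$ is a circle bundle. So they lift to $U\times I$, and they do not move $\Fr U\times I$. The number $\ell$ is the rank of the free factor of the orbifold group minus the number of marked circles. So it is the same for $B$ and $B'$.

Next we orient the fibers. If the fiber subgroup is central, we orient all the fibers of $U$ and $U'$ so that $f_*$ respects the orientations. If it is not central, then for both $U$ and $U'$ one of the $\ell$ handles reverses the fibers. Sliding over this handle, we make all $\ell$ handles reverse them. Orient the fibers over $D_0\times I$, and transport the orientation to the other parts along the joining handles. Sliding a joining handle over a reversing handle changes the orientation on the corresponding part alone. So here too we can arrange that $f|_{\Fr U}$ preserves the orientations of the fibers.

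We have presented $U\times I$ and $U'\times I$ as fiberwise boundary connected sums. Corresponding summands are related by fibered diffeomorphisms that preserve the orientations of the total spaces and of the fibers:
\begin{itemize}
\item over $D_0\times I$ with its $\ell$ handles, the two circle bundles are the same;
\item over the collars of the marked set, we take the product extension of $\Phi|_{\Fr U\times I}$;
\item over the disks around the cone points, we take either the identity or the map $(x,s,t)\mapsto(\bar x,s,-t)$, which changes the type $(p,q)$ to $(p,-q)$.
\end{itemize}
A fiberwise boundary connected sum is determined by these orientations. Indeed, its attaching disks are chosen in connected surfaces, and two fibered gluing maps of $S^1\times D^2$ with the same effect on both orientations are isotopic. So the diffeomorphisms of the summands combine to the required extension of $\Phi$.
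\end{proof}

\begin{thm}\label{orientable}
Let $M,N$ be connected $3$-manifolds without boundary such that $M\times\R$ and $N\times\R$ are homeomorphic. If $M$ is orientable and $\pi_1(M)$ is finitely generated, then $M\times\R\cong N\times\R$.
\end{thm}

\begin{proof}
The manifold $N$ is orientable and homotopy equivalent to $M$. If one of $M,N$ is closed, then this is~\cite[Theorem B]{CN}. Otherwise Theorem~\ref{normalform} gives $M\times\R\cong W(a)$ and $N\times\R\cong W'(a')$. By Proposition~\ref{matching} and Theorem~\ref{thickening}, $W$ and $W'$ are sums of the same blocks. So $W\cong W'$, and $a=a'$ by~\eqref{betti}.
\end{proof}

\section{Closed non-orientable Cauchy surfaces}\label{s:nonorientable}

\begin{lem}\label{irreducible}
Closed connected irreducible non-orientable $3$-manifolds $M$ and $N$ with isomorphic fundamental groups are diffeomorphic.
\end{lem}

\begin{proof}
Such a manifold has $H^1(M;\Z)\neq0$. If it contains no two-sided $\RP^2$, then it is aspherical~\cite{Epstein}. If it contains one, then its group has torsion. So either both $M$ and $N$ contain a two-sided $\RP^2$ or neither does. In the second case we apply Theorem~\ref{classical}(5).

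In the first case, cut $M$ along a maximal family of disjoint pairwise non-parallel two-sided projective planes, and let $M_j$ be the pieces. Let $Y_j$ be the orientation cover of $M_j$ with its boundary spheres capped off. The deck transformation extends to an involution $\tau$ of $Y_j$ whose fixed points are the centers of the caps.

We claim that $Y_j$ is irreducible. Otherwise, by the equivariant sphere theorem~\cite{MSY}, there is a sphere $S$ bounding no ball such that $\tau S=S$ or $\tau S\cap S=\emptyset$. If $\tau S=S$ and $\tau$ interchanges the sides of $S$, replace $S$ by a parallel sphere, which is disjoint from its image. If $\tau S\cap S=\emptyset$, then $S$ projects to a sphere in $M_j$. This sphere bounds a ball, and the ball lifts. If $\tau S=S$ and $\tau$ preserves the sides, then $S$ contains no fixed point and projects to a two-sided $\RP^2$. This plane is boundary parallel in $M_j$ by maximality, so again $S$ bounds a ball. This proves the claim.

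If some $\pi_1(Y_j)$ is finite, then $M_j\cong\RP^2\times I$ by~\cite{Epstein,Livesay} and the Poincar\'e conjecture. Hence $M\cong\RP^2\times S^1$. Then $\pi_1(N)=\Z/2\times\Z$ contains no group of a closed aspherical $3$-manifold, so the same argument gives $N\cong\RP^2\times S^1$.

So assume that all the $Y_j$ are aspherical, and likewise for $N$. The group $\pi_1(M_j)$ is one-ended, and it acts on the contractible universal cover of $Y_j$. By Smith theory each of its involutions has exactly one fixed point there. Consider the action of $\pi_1(M)$ on the tree dual to the projective planes. Its vertex stabilizers are the maximal finitely generated one-ended subgroups. An involution fixes exactly one edge at each vertex that it fixes, so it fixes exactly one edge in all. Thus the vertices and the edges of the tree are determined by the group.

It follows that an isomorphism $\pi_1(M)\to\pi_1(N)$ induces an isomorphism of the dual graphs, and isomorphisms $\pi_1(M_j)\to\pi_1(N_j)$ that match the boundary subgroups accordingly. By Theorem~\ref{involutions} the latter are induced by diffeomorphisms $M_j\to N_j$. These fit together, since every diffeomorphism of $\RP^2$ is isotopic to the identity.
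\end{proof}

\begin{thm}\label{nonorientable}
Let $M$ be a closed connected non-orientable $3$-manifold, and let $N$ be a $3$-manifold such that $N\times\R$ is homeomorphic to $M\times\R$. Then $N\cong M$.
\end{thm}

\begin{proof}
The homeomorphism gives an isomorphism $\pi_1(M)\to\pi_1(N)$ that preserves the orientation characters. Also $N$ is closed, since $H_3(N;\Z/2)\neq0$.

Write $M$ and $N$ as connected sums of irreducible manifolds other than $S^3$ and of $S^2$-bundles over $S^1$. Since $M$ and $N$ are non-orientable, all the bundles can be taken to be twisted, and the sums do not depend on any choice of orientations~\cite[Chapter 3]{Hempel}. The groups of the irreducible summands represent the main factors of the fundamental group. So the number of bundles is the same for $M$ and $N$, and by Lemma~\ref{irreducible} they have the same non-orientable irreducible summands.

The homeomorphism lifts to the orientation covers. Hence the orientation covers of $M$ and $N$ are diffeomorphic by~\cite[Theorem B and its proof]{CN}. The orientation cover of $M$ is the connected sum of the orientation covers of the non-orientable irreducible summands, of $P\#(-P)$ for each orientable irreducible summand $P$, and of copies of $S^1\times S^2$. By the uniqueness of the prime decomposition, $M$ and $N$ also have the same orientable irreducible summands.
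\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Let $X$ be a simply connected globally hyperbolic space-time with a noncompact Cauchy surface. By Theorem~\ref{normalform}, $X\cong D^4(a)$ with $a=\dim H_2(X;\Q)$. For $a=0$ this is the standard $\R^4$. The case $a=\infty$ shows that one smooth manifold carries globally hyperbolic metrics with Cauchy surface $\R^3\setminus\Z^3$ and with Cauchy surface the complement of a tame Cantor set in $S^3$.
\end{ex}

\begin{ex}
The exteriors $Q$ and $Q'$ of the square knot and the granny knot have isomorphic groups, but they are not homeomorphic. Every essential annulus in the exterior of a composite knot is bounded by meridians, and a meridian is not a proper power. So there are no tubes, and $Q\times I\cong Q'\times I$ by Theorem~\ref{thickening}; cf.~\cite{Roseman}.
\end{ex}

\begin{ex}
For $q=1,2$, let $Q_q$ be Seifert fibered over a disk with two exceptional fibers, of types $(5,1)$ and $(5,q)$. Both manifolds are aspherical with the group $\langle x,y\mid x^5=y^5\rangle$. Every isomorphism of their groups matches the exceptional fibers, and $2\not\equiv\pm1\pmod5$. By Proposition~\ref{matching}, the space-times $\Int Q_1\times\R$ and $\Int Q_2\times\R$ are not homeomorphic, although they are homotopy equivalent.
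\end{ex}

\appendix

\section{A summary of the quoted results}\label{review}

We use Perelman's proof of the Poincar\'e and geometrization conjectures throughout, see~\cite{AFW} for references.

\begin{thm}[classical facts on $3$-manifolds]\label{classical}\
\begin{enumerate}
\item {\rm\cite[Chapters 3, 5, 7]{Hempel}} A compact orientable $3$-manifold can be cut along finitely many disjoint spheres into pieces with irreducible cappings. Given a closed incompressible surface, one can choose the spheres to include its spherical components and to miss its other components. The group of a compact irreducible $3$-manifold with empty or incompressible boundary is freely indecomposable and not infinite cyclic.
\item {\rm\cite{Scott}} A connected $3$-manifold with finitely generated fundamental group contains a compact connected submanifold whose inclusion induces an isomorphism of fundamental groups.
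\item {\rm\cite[Lemma 5.3]{Waldhausen}} Let $F$ be an incompressible boundary component of a compact orientable irreducible $3$-manifold. A closed connected incompressible surface of positive genus that is homotopic into $F$ is parallel to $F$.
\item {\rm\cite[Theorem 10.6]{Hempel}} A compact orientable irreducible $3$-manifold whose group is that of a closed orientable surface $F\neq S^2$ is $F\times I$.
\item {\rm\cite[Section 6]{Waldhausen}, \cite{Heil}} A homotopy equivalence of Haken manifolds with empty or incompressible boundary that is a diffeomorphism of the boundaries is homotopic, relative to the boundary, to a diffeomorphism. This also holds for closed irreducible non-orientable manifolds without two-sided projective planes.
\item {\rm\cite[Theorem 2.1.2]{AFW}} Closed orientable irreducible $3$-manifolds with isomorphic groups are diffeomorphic, unless both are lens spaces.
\end{enumerate}
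\end{thm}

The {\em characteristic submanifold} $\Sigma$ of a Haken piece $Q$ has frontier $\Fr\Sigma$ consisting of incompressible annuli and tori. Each of its components is either an $I$-bundle over a surface of negative Euler characteristic that meets $\p Q$ in the associated $\p I$-bundle, or a Seifert manifold that meets $\p Q$ in a union of fibers.

\begin{thm}[Johannson {\cite[Theorem 24.2]{Johannson}}]\label{johannson}
Every homotopy equivalence $Q\to Q'$ of Haken pieces is homotopic to a map that restricts to a homotopy equivalence $\Sigma\to\Sigma'$ and to a diffeomorphism $\overline{Q\setminus\Sigma}\to\overline{Q'\setminus\Sigma'}$ taking $\Fr\Sigma$ onto $\Fr\Sigma'$.
\end{thm}

The next statement combines the enclosing property of the characteristic submanifold with the uniqueness of Seifert fibrations.

\begin{thm}[see {\cite[Chapters VI and IX]{Jaco}}]\label{JSJ}
Let $U$ be a connected Seifert submanifold of a closed orientable Haken manifold, with incompressible boundary and hyperbolic base orbifold. Then an ambient isotopy takes $U$, fiber to fiber, into a component of the characteristic submanifold, and this component has a hyperbolic base orbifold.
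\end{thm}

\begin{thm}[Fouxe-Rabinovitch~\cite{FR}]\label{FR}
Let $G=A_1*\dots*A_n*\langle x_1\rangle*\dots*\langle x_s\rangle$, where the $x_j$ have infinite order and the $A_i$ are freely indecomposable and not infinite cyclic. The automorphisms of $G$ that act by a conjugation on each $A_i$ are generated by the following ones: permuting and inverting the $x_j$; multiplying one $x_j$ on either side by an element of another factor; conjugating one $A_i$ by an element of one of the factors.
\end{thm}

\begin{thm}[see \cite{APS}, {\cite[Chapter 14]{Wall}}, {\cite[Section 7]{AB}}]\label{rho}
A closed oriented $3$-manifold $Y$ with a character $\chi:\pi_1(Y)\to U(1)$ of finite order has an invariant $\rho(Y,\chi)\in\Q$ with the following properties. If $\chi$ is a character of finite order on a compact oriented topological $4$-manifold $\Omega$, then $\rho(\p\Omega,\chi)$ is the difference of the twisted and the ordinary signatures of $\Omega$. The invariant is additive under disjoint unions and connected sums, and it changes sign with the orientation. It vanishes for trivial $\chi$ and for $Y=S^1\times S^2$. Two lens spaces whose invariants agree for all $\chi$, under some isomorphism of their groups, are diffeomorphic.
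\end{thm}

The last result is used only in Lemma~\ref{irreducible}, for manifolds with two-sided projective planes.

\begin{thm}[rigidity of involutions]\label{involutions}
Let $\tau,\tau'$ be involutions, with finite nonempty fixed point sets, of closed orientable aspherical $3$-manifolds $Y,Y'$. Then every isomorphism between the orbifold fundamental groups of $Y/\tau$ and $Y'/\tau'$ is induced by a diffeomorphism of these orbifolds.
\end{thm}

For Haken manifolds this is the equivariant form of Waldhausen's theorem, see Tollefson~\cite{Tollefson} and Zimmermann~\cite{Zimmermann}, and also~\cite{MeeksScott,LR} in the Seifert case. For hyperbolic manifolds it follows from Mostow rigidity, since the involutions are conjugate to isometries by Dinkelbach and Leeb~\cite{DL}. There are no other cases. Indeed, $\tau$ reverses the orientation, and an aspherical Seifert manifold with an orientation reversing diffeomorphism has Euler number zero and is therefore Haken.

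\end{document}
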